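\documentclass[prl,twocolumn,showpacs]{revtex4}
\usepackage{amsmath,amsfonts,amssymb,bm,times}

\newcommand{\Tr}{\mathop{\mathrm{Tr}}\nolimits}
\newcommand{\op}[1]{\hat{#1}}
\newcommand{\Ov}{\mathcal{O}}

\begin{document}

\title{Quantum reconstruction of vortex states from a restricted set of times}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Vortex states can be reconstructed from their orbital angular
  momentum spectrum and their angular distribution over a full period
  of free evolution. We prove that no finite set of times is enough,
  even for pure states: whatever the times, there are arbitrarily many
  states that overlap neither in angular momentum nor, at any of those
  times, in angle. In contrast, any set of times of positive measure
  singles out every finite-rank state among all states. Two
  incommensurate times do so for every finite superposition of
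  vortices and for a residual set of pure states.
\end{abstract}

\pacs{03.65.Wj, 42.50.Tx, 42.30.Rx}

\maketitle

A wave with azimuthal dependence $e^{i\ell\phi}$ carries $\ell$ units
of orbital angular momentum (OAM)~\cite{Allen:1992}. Superpositions of
these vortices describe twisted photons~\cite{Molina:2007}, particles
on a ring, and molecules rotating in a plane. Since $\ell$ is
unbounded, their tomography is an infinite-dimensional problem, and
counting parameters does not tell how many measurement settings it
requires.

A complete scheme was given by Rigas, S\'anchez-Soto, Klimov,
\v{R}eh\'a\v{c}ek, and Hradil~\cite{Rigas:2008,Rigas:2011}. They
recover the density matrix, and hence the Wigner function on the
discrete cylinder, from the OAM spectrum and from the angular
distributions, or tomograms, recorded during free rotation. An
inversion for the off-diagonal elements had been found by Mouritzen
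and M{\o}lmer~\cite{Mouritzen:2006}. Both methods use a continuum of
times covering a whole revival period. Every time is a separate
setting, so one would like to know how much of this record can be
discarded, particularly when the state is pure or has low rank.

The corresponding question on the line has a long history. To
determine all mixed states, the measured quadratures must be
dense~\cite{Kiukas:2013}. Pure states are distinguished from one
another by the position density on any time
interval~\cite{Pineau:2026}, and finite Hermite expansions by two
suitable quadratures~\cite{Jaming:2014}. Three quadratures never
suffice for all pure states~\cite{Carmeli:2015}. Neither do finitely
many with rational slopes, for which there are states with disjoint
supports in all the measured representations~\cite{Andreys:2016}. Fang
and Hou have now excluded every finite family~\cite{Fang:2026}. This
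failure is not a general law, because two specially designed settings
do determine every pure state, on the line or on the
circle~\cite{Liehr:2026}.

These results leave the rotor undecided. Wrapping wave functions
around the circle does not preserve equality of their moduli.
Moreover, Ref.~\cite{Fang:2026} corrects one distribution with waves
that escape to infinity in all the others, and on a circle nothing can
escape.

Our main result is that no finite set of times determines all pure
vortex states. The failure takes a strong form: we obtain exactly
disjoint supports, for any number of states and with no arithmetic
condition on the times. As in Ref.~\cite{Fang:2026}, the measurements
are treated one after another. The new ingredient is a correction that
\emph{focuses} on a tiny set at all the other times. We then show that
the record of Ref.~\cite{Rigas:2008} can nevertheless be reduced to
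two times for finite superpositions, and to an arbitrarily short
window for all states of finite rank.

We work in $L^2(\mathbb{S}^1)$. All integrals $\int$ over an angle,
the measure $|S|$ of a set of angles, and the $L^2$ and $L^1$ norms
$\|\cdot\|$ and $\|\cdot\|_1$ refer to $d\phi/2\pi$. The eigenstate
$|\ell\rangle$ of $\op{L}=-i\partial_\phi$ has wave function
$e_\ell(\phi)=e^{i\ell\phi}$, and the OAM support of a vector $f$ is
the set of $\ell$ with $\langle\ell|f\rangle\neq0$. The free
propagator $\op{U}_t=\exp(-it\op{L}^2/2)$ is strongly continuous and
has period $4\pi$. Expanding $(\ell+k)^2$ gives the Galilean identity
\begin{equation}
  \label{eq:Gal}
  |\op{U}_t(e_kf)|(\phi)=|\op{U}_tf|(\phi-kt) \, .
\end{equation}

The tomogram $\omega(\phi,t)$ is the angular probability density of
$\op{U}_t\op{\varrho}\,\op{U}_t^\dagger$. (Reference~\cite{Rigas:2008}
uses the opposite sign of $t$, which is immaterial here.) Its Fourier
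coefficients are
\begin{equation}
  \label{eq:data}
  \begin{split}
  \int e^{-ik\phi}\,\omega(\phi,t) &= e^{-itk^2/2}\,\varrho_k(kt) \, ,\\
  \varrho_k(\theta) &= \sum_{n\in\mathbb{Z}}\varrho_{n+k,n}\,e^{-in\theta} \, ,
  \end{split}
\end{equation}
where $\varrho_{mn}=\langle m|\op{\varrho}|n\rangle$ and the series
converges absolutely. The \emph{data} on a set $T$ of times are the
spectrum $\varrho_{\ell\ell}$ and the tomograms with $t\in T$. States
with the same data are \emph{indistinguishable}. A state is
\emph{determined} by $T$ if no other density operator, of any rank,
has the same data. Two times are \emph{commensurate} if their
difference lies in $2\pi\mathbb{Q}$.

\textbf{Theorem 1.} \textit{Let $T$ be any set of $N<\infty$ times.
Let $\psi_1,\dots,\psi_d$ be nonzero vectors with pairwise disjoint
OAM supports contained in $|\ell|\le M$. For every $\varepsilon>0$
there are vectors $u_1,\dots,u_d$ such that}

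(i) \textit{$\langle\ell|u_a\rangle=\langle\ell|\psi_a\rangle$ for
$|\ell|\le M$;}

(ii) \textit{their OAM supports are pairwise disjoint;}

(iii) \textit{$(\op{U}_tu_a)(\op{U}_tu_b)=0$ almost everywhere, for
all $t\in T$ and $a\neq b$;}

(iv) $\sum_a\|u_a-\psi_a\|^2\le
N\sum_{a\neq b}\|\psi_a\|\,\|\psi_b\|+\varepsilon$.

Sums over $a\neq b$ run over ordered pairs. By (ii) and (iii), the
data of a superposition of the $u_a$ contain no interference terms.
Thus the $d$ orthonormal states
\begin{equation}
  \label{eq:orth}
  \frac{1}{\sqrt d}\sum_{a=1}^d e^{2\pi iab/d}\,\frac{u_a}{\|u_a\|} \, ,
  \qquad b=1,\dots,d \, ,
\end{equation}
are indistinguishable. Ambiguous pure states are also dense. To see
this, let $\psi_1$ be any finite superposition and $\psi_2$ a small
multiple of an unoccupied mode. After normalization, $u_1\pm u_2$ are
distinct indistinguishable states, and (iv) places them as close to
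$\psi_1$ as we wish. Finally, (iii) forces one of the $u_a$ to vanish
outside a set of measure at most $N/d$ at each of the $N$ times. There
is therefore no uncertainty relation bounding from below the measures
of the angular supports at finitely many times.

To prove the theorem we first dispose of commensurate times. Split $T$
into commensurability classes, with representatives $t_1,\dots,t_J$.
Choose an integer $D>2M$ such that $D(t-t')\in4\pi\mathbb{Z}$ whenever
$t$ and $t'$ are in the same class. Then $e^{-i(t-t')\ell^2/2}$
depends only on $\ell$ modulo $D$. Let $f^{(r)}$ be the part of $f$
with $\ell\equiv r$ modulo $D$, and define the envelope $[f]\ge0$ by
\begin{equation}
  \label{eq:env}
  [f]^2(\phi)=\frac1D\sum_{r=0}^{D-1}|f(\phi+2\pi r/D)|^2
  =\sum_{r=0}^{D-1}|f^{(r)}(\phi)|^2 \, .
\end{equation}
The first form shows that $[f]$ has period $2\pi/D$ and that
$|f|\le\sqrt D\,[f]$. The second shows that $[\op{U}_tf]$ is the same
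for all the times in a class. The overlap $\Ov(f,g)=\int[f][g]$ is a
seminorm in each argument and obeys $\Ov(f,g)\le\|f\|\,\|g\|$, so it
is uniformly continuous on bounded sets. For $u=(u_1,\dots,u_d)$ we
put
\begin{equation}
  \label{eq:Oj}
  \Ov_j(u)=\sum_{a\neq b}\Ov(\op{U}_{t_j}u_a,\op{U}_{t_j}u_b) \, .
\end{equation}
Property (iii) follows once all these $J$ numbers vanish.

Let $R_a$ be the set of integers congruent modulo $D$ to a point of
the OAM support of $\psi_a$. These sets are disjoint because $D>2M$.
We call $u$ \emph{admissible} if each $u_a$ has a finite OAM support
contained in $R_a$ and satisfies (i).

The focusing mechanism is already present for classical rotors. By a
step function we mean one that is constant on each arc of a finite
partition of the circle.

\textbf{Lemma 1.} \textit{Given a finite set $\Gamma$ of nonzero
numbers and $\eta>0$, there is a real, nowhere vanishing step function
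$p$ such that, for every $\gamma\in\Gamma$, the set
$S_\gamma=\{\phi+\gamma p(\phi):\phi\in\mathbb{S}^1\}\subset\mathbb{S}^1$
has measure less than $\eta$.}

This is the cut-and-slide construction of Besicovitch
sets~\cite{Besicovitch:1928}. Start from $p=0$ and take the elements
of $\Gamma$ in turn. Each $S_\gamma$ is a finite union of arcs, so the
bounds already obtained survive any change of $p$ that is uniformly
smaller than some $\delta>0$. For the next $\gamma$, cut the circle
into arcs shorter than $\delta|\gamma|$ on which $p$ is constant, and
cut each arc into $m>1/\eta$ equal pieces. On each piece subtract
$x/\gamma$ from $p$, where $x$ is its offset from the first piece of
the arc. The $m$ pieces now have the same image, so
$|S_\gamma|\le1/m$. A last small change removes the zeros of $p$.

Next we turn this momentum profile into a phase mask $h$. Its
harmonics are to focus at prescribed irrational times, at positions
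that depend on the charge of the incident vortex.

\textbf{Lemma 2.} \textit{Let
$\tau_1,\dots,\tau_s\notin2\pi\mathbb{Q}$, $K\in\mathbb{N}$, and
$\varepsilon>0$. There is a function $h$ of period $2\pi/D$, with
$|h|=1$, such that}
\begin{subequations}
\label{eq:mask}
\begin{gather}
  \label{eq:maskA}
  \Bigl|\int e_kh^n\Bigr|<\varepsilon \, , \\
  \label{eq:maskB}
  \|\op{U}_{\tau_i}(e_kh^n)\|_1<\varepsilon \, , \\
  \label{eq:maskC}
  \|\op{U}_{\tau_i}(e_kh^n)\,\op{U}_{\tau_i}(e_{k'}h^{n'})\|_1<\varepsilon
  \quad (k\neq k') \, ,
\end{gather}
\end{subequations}
\textit{for all $i$ and all integers $|k|,|k'|\le K$ and
$0<|n|,|n'|\le K$.}

For $s=0$ take $h=e_q$, with $q>K$ a multiple of $D$. Otherwise, let
$\Lambda$ be the group of $\bm m\in\mathbb{Z}^s$ with
$\bm m\cdot\bm\tau\in2\pi\mathbb{Q}$. No coordinate vector lies in the
real span of $\Lambda$, since it would then be a rational combination
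of elements of $\Lambda$, giving $\tau_i\in2\pi\mathbb{Q}$. The
rational subspace $\Lambda^\perp$ is thus contained in no coordinate
hyperplane, and it contains an integer vector $\bm\nu$ with all
$\nu_i\neq0$. We claim that for any real $\alpha$ and $\beta$ there is
a sequence of multiples $q\to\infty$ of $D$ along which
\begin{equation}
  \label{eq:Weyl}
  q\bm\tau\to\alpha\bm\nu \, , \qquad
  q^2\bm\tau/2\to\beta\bm\nu/2 \pmod{2\pi} \, .
\end{equation}
Indeed, $\Lambda$ is finitely generated, so some multiple $D'$ of $D$
satisfies $D'\bm m\cdot\bm\tau\in4\pi\mathbb{Z}$ for all
$\bm m\in\Lambda$. For $q\in D'\mathbb{N}$ the points
$(q\bm\tau,q^2\bm\tau/2)$ lie in $\mathcal G\times\mathcal G$, where
$\mathcal G$ is the subgroup of $(\mathbb{R}/2\pi\mathbb{Z})^s$
annihilated by $\Lambda$. A nontrivial character of
$\mathcal G\times\mathcal G$ takes on them the values
$\exp[i(q\,\bm m\cdot\bm\tau+q^2\bm m'\cdot\bm\tau/2)]$, with $\bm m$
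and $\bm m'$ not both in $\Lambda$. Weyl's theorem~\cite{Weyl:1916}
states that $e^{iQ(n)}$ has mean zero over $n\in\mathbb{N}$ if the
real polynomial $Q$ has a nonconstant coefficient outside
$2\pi\mathbb{Q}$. Hence all nontrivial characters average to zero, and
the points are equidistributed in $\mathcal G\times\mathcal G$. This
group contains $(\alpha\bm\nu,\beta\bm\nu/2)$, which proves the claim.

Put $B=s(2K+1)^4$ and fix $\eta>0$ with $2\sqrt\eta<\varepsilon$ and
$4B\eta<\varepsilon$. Apply Lemma 1 to the numbers $n\nu_i$,
$0<|n|\le K$, and let $p_r$ be the value of $p$ on the arc $I_r$. For
$\beta>0$ define
\begin{equation}
  g=\sum_r 1_{I_r}\,e_{m_r} \, , \qquad
  F_{in}=|\op{U}_{\beta\nu_i}\,g^n| \, ,
\end{equation}
where $1_I$ is the indicator of $I$ and $m_r$ is an integer nearest to
$p_r/\beta$. Then $|g|=1$ and $g^n=\sum_r1_{I_r}e_{nm_r}$. By
Eq.~(\ref{eq:Gal}),
\begin{equation}
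  |\op{U}_{\beta\nu_i}(1_{I_r}e_{nm_r})|(\phi)
  =|\op{U}_{\beta\nu_i}1_{I_r}|(\phi-n\nu_i\beta m_r) \, ,
\end{equation}
which tends in $L^2$ to the indicator of $I_r+n\nu_ip_r$ as
$\beta\to0$. The part of the unit vector $F_{in}$ outside $S_{n\nu_i}$
therefore tends to zero. The part inside has $L^1$ norm at most
$\sqrt\eta$, by the Cauchy-Schwarz inequality. Also $\int g^n\to0$,
because every $|m_r|\to\infty$. We fix $\beta$ so small that
\begin{equation}
  \label{eq:focus}
  \|F_{in}\|_1<2\sqrt\eta \, , \qquad \Bigl|\int g^n\Bigr|<\varepsilon \, ,
\end{equation}
for all $i$ and $0<|n|\le K$.

To choose $\alpha$, consider for $k\neq k'$ the integrals
\begin{equation}
  \label{eq:cross}
  \int F_{in}(\phi-k\alpha\nu_i)\,F_{in'}(\phi-k'\alpha\nu_i) \, .
\end{equation}
As $(k-k')\nu_i$ is a nonzero integer, the average of
(\ref{eq:cross}) over $\alpha\in[0,2\pi)$ equals
$\|F_{in}\|_1\|F_{in'}\|_1<4\eta$. There are at most $B$ such
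integrals, so for some $\alpha$ their sum is less than $\varepsilon$.

Now set $h(\phi)=g(q\phi)$, with $q$ as in Eq.~(\ref{eq:Weyl}). Then
\begin{equation}
  \label{eq:scale}
  |\op{U}_{\tau_i}(e_kh^n)|(\phi)
  =|\op{U}_{q^2\tau_i}\,g^n|(q\phi-kq\tau_i) \, .
\end{equation}
As a function of $y=q\phi$, the right-hand side tends in $L^2$ to
$F_{in}(y-k\alpha\nu_i)$. The map $\phi\mapsto q\phi$ preserves
integrals, so (\ref{eq:maskB}) and (\ref{eq:maskC}) hold for large $q$
in the sequence. For $q>K$, the integral in (\ref{eq:maskA}) vanishes
if $k\neq0$ and equals $\int g^n$ if $k=0$. This proves Lemma 2. Note
that the function (\ref{eq:scale}) has period $2\pi/D$, so it
coincides with the envelope of $\op{U}_{\tau_i}(e_kh^n)$.

With these masks we can remove the overlap at one time while hardly
increasing it at the others.

\textbf{Lemma 3.} \textit{Let $u$ be admissible, with OAM supports in
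$|\ell|\le M'$, where $M'\ge M$. For every $j$ and $\varepsilon>0$
there is an admissible $u'$ such that each $u'_a-u_a$ has OAM support
in $|\ell|>M'$ and}
\begin{equation}
  \label{eq:repair}
  \begin{gathered}
  \Ov_j(u')<\varepsilon \, , \qquad
  \Ov_i(u')<\Ov_i(u)+\varepsilon \quad (i\neq j) \, , \\
  \sum_a\|u'_a-u_a\|^2<\Ov_j(u)+\varepsilon \, .
  \end{gathered}
\end{equation}

In the manner of convex integration~\cite{DeLellis:2009}, we first
solve the problem with an oscillation in an auxiliary angle $z$. The
functions $f_a=\op{U}_{t_j}u_a$ are nonzero trigonometric polynomials,
so the weights $w_a=[f_a]/\sum_b[f_b]$ are positive almost everywhere.
For each $\phi$, divide $0\le z<2\pi$ into consecutive arcs
$Y_a(\phi)$ of measure $w_a(\phi)$, and put
\begin{equation}
  \label{eq:G}
  G_a(\phi,z)=f_a(\phi)\left(\frac{1_{Y_a(\phi)}(z)}{w_a(\phi)}-1\right) .
\end{equation}
The last factor has mean zero in $z$ and period $2\pi/D$ in $\phi$.
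Using this periodicity, the norm on the two-torus is
\begin{equation}
  \label{eq:cost}
  \sum_a\|G_a\|^2=\sum_a\int[f_a]^2\left(\frac1{w_a}-1\right)=\Ov_j(u) \, .
\end{equation}
Moreover, $G_a$ contains only harmonics $e^{ik\phi}e^{inz}$ with
$k\in R_a$ and $n\neq0$. Taking envelopes at fixed $z$, we have
$[f_a+G_a][f_b+G_b]=0$ for $a\neq b$, since the arcs are disjoint.
Sufficiently long finite Fourier sums
$P_a=\sum_{k,n}x_{akn}\,e^{ik\phi}e^{inz}$ of the $G_a$ thus satisfy
\begin{equation}
  \label{eq:P}
  \sum_{a\neq b}\iint[f_a+P_a][f_b+P_b]<\varepsilon
\end{equation}
and $\sum_a\|P_a\|^2\le\Ov_j(u)$. We keep the $P_a$ fixed from now on.

The differences $\tau_i=t_i-t_j$, $i\neq j$, are not in
$2\pi\mathbb{Q}$. Let $h_K$ be the mask that Lemma 2 provides for them
with tolerance $1/K$, and define
\begin{equation}
  \label{eq:v}
  v_a=P_a(\phi,\arg h_K)=\sum_{k,n}x_{akn}\,e_kh_K^n \, .
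\end{equation}
The OAM support of $v_a$ lies in $R_a$. We examine
$u_a+\op{U}_{t_j}^\dagger v_a$ as $K\to\infty$.

Consider first the time $t_j$. By Eq.~(\ref{eq:maskA}),
$\int\Phi(\phi,\arg h_K)\to\iint\Phi$ for every trigonometric
polynomial $\Phi$ on the two-torus, and hence for every continuous
$\Phi$. Since $h_K$ has period $2\pi/D$, the envelope $[f_a+v_a]$ is
the continuous function $[f_a+P_a]$ evaluated at $z=\arg h_K(\phi)$.
The new overlap $\Ov_j$ therefore tends to the left-hand side of
(\ref{eq:P}). In the same way $\|v_a\|\to\|P_a\|$, and every fixed
Fourier coefficient of $v_a$ tends to zero.

At another time $t_i$, write $\tilde f_a=\op{U}_{t_i}u_a$ and
$\tilde v_a=\op{U}_{\tau_i}v_a$. The $\tilde f_a$ are bounded and
independent of $K$, while
\begin{equation}
  [\tilde v_a]\le\sum_{k,n}|x_{akn}|\,|\op{U}_{\tau_i}(e_kh_K^n)| \, .
\end{equation}
Equation (\ref{eq:maskB}) gives $\Ov(\tilde f_a,\tilde v_b)\to0$.
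Equation (\ref{eq:maskC}) gives $\Ov(\tilde v_a,\tilde v_b)\to0$ for
$a\neq b$, because $k\in R_a$ and $k'\in R_b$ cannot coincide. By
subadditivity, the upper limit of the new overlap is at most
$\Ov_i(u)$.

Deleting the modes $|\ell|\le M'$ from $v_a$ changes it by a vector
that tends to zero. After this deletion, all the strict inequalities
(\ref{eq:repair}) hold for some large $K$. They persist when we also
delete the modes beyond a sufficiently high cutoff. The resulting
$u'$ is admissible, and Lemma 3 is proved.

It remains to iterate. Starting from $u=\psi$, apply Lemma 3
repeatedly, taking at the $n$th step $j\equiv n$ modulo $J$ and the
tolerance $\varepsilon_n=2^{-n}\varepsilon/(J+1)$. Just before a step
$n\le J$, the overlap to be removed is at most
$\Ov_n(\psi)+\varepsilon_1+\dots+\varepsilon_{n-1}$. Before a step
$n>J$ it is at most $\varepsilon_{n-J}+\dots+\varepsilon_{n-1}$. The
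squared norms of all the increments consequently add up to at most
\begin{equation}
  \sum_j\Ov_j(\psi)+(J+1)\sum_n\varepsilon_n
  \le N\sum_{a\neq b}\|\psi_a\|\,\|\psi_b\|+\varepsilon \, .
\end{equation}
Increments from different steps occupy disjoint ranges of $|\ell|$ and
are orthogonal. The iteration thus converges in norm to a limit that
satisfies (i) and (iv). Its OAM supports lie in the $R_a$, which gives
(ii). After a step $n\ge J$, every $\Ov_j$ is at most
$\varepsilon_{n-J+1}+\dots+\varepsilon_n$. By continuity all the
$\Ov_j$ vanish in the limit, which gives (iii) and completes the proof
of Theorem 1.

This construction uses infinitely many charges. Our next result shows
that it has to, as soon as two of the times are incommensurate. It is
a rotor counterpart of the result on Hermite expansions in
Ref.~\cite{Jaming:2014}, but here neither purity nor a cutoff has to
be known beforehand.

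\textbf{Theorem 2.} \textit{A finite set $T$ determines every finite
superposition of OAM eigenstates if and only if it contains two
incommensurate times $t_1,t_2$. In that case the determined pure
states form a dense $G_\delta$ subset of the unit sphere.}

If all the times are commensurate, choose $D$ as above. The two states
proportional to
$\op{U}_{t_1}^\dagger(|-D\rangle\pm i|0\rangle+|D\rangle)$ are then
distinct, and they have the same spectrum. All their tomograms on $T$
are proportional to $|2\cos D\phi\pm i|^2$, so they are
indistinguishable.

For the converse, shifting all the charges merely rotates each
tomogram, by Eq.~(\ref{eq:Gal}). We may thus take the state to be
$\sum_{n=0}^Wc_n|n\rangle$ with $c_0c_W\neq0$. Any $\op{\varrho}$ with
the same data is supported on $0\le n\le W$, which settles the case
$W=0$. For $W\ge1$, write it as a Gram matrix,
$\varrho_{mn}=\langle\xi_n|\xi_m\rangle$, where $\|\xi_n\|=|c_n|$.
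Equation (\ref{eq:data}) with $k=W$ gives
$\varrho_{W0}=c_Wc_0^\ast$. This saturates the Cauchy-Schwarz
inequality, so $\xi_0=c_0\xi$ and $\xi_W=c_W\xi$ for a unit vector
$\xi$.

Suppose that $\xi_n=c_n\xi$ for $n<s$ and for $n>W-s$, where
$1\le s\le W/2$, and put $k=W-s$. Only the two end terms of
$\varrho_k$ are still unknown:
\begin{equation}
  \label{eq:rec}
  \varrho_{k0}+\varrho_{Ws}\,e^{-iskt_j}
  =\varrho_k(kt_j)-\sum_{n=1}^{s-1}c_{n+k}c_n^\ast\,e^{-inkt_j} \, .
\end{equation}
The two equations $j=1,2$ are independent, because
$sk(t_1-t_2)\notin2\pi\mathbb{Z}$. Their solution must be that of the
pure state, $\varrho_{k0}=c_kc_0^\ast$ and
$\varrho_{Ws}=c_Wc_s^\ast$. Saturation again gives $\xi_k=c_k\xi$ and
$\xi_s=c_s\xi$. By induction $\varrho_{mn}=c_mc_n^\ast$ for all $m,n$.
The same recursion computes the $c_n$ from the data.

For the last assertion, consider the unit vectors that have an
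indistinguishable partner at distance at least $1/n$ in trace norm. If
a sequence of them converges, the spectra of the partners converge in
$\ell^1$. For the projector $\op{\Pi}$ on a finite window of charges,
the trace norm of $\op{\varrho}-\op{\Pi}\op{\varrho}\,\op{\Pi}$ is at
most $2[1-\Tr(\op{\varrho}\,\op{\Pi})]^{1/2}$, so a subsequence of the
partners converges in trace norm. Its limit is a partner of the
limiting vector, and the set considered is therefore closed. The
determined pure states form the intersection over $n$ of the open
complements. They are dense because they include all finite
superpositions. This proves Theorem 2.

For such a finite $T$, then, the ambiguous pure states are dense but
meager. To eliminate them we need infinitely many times, although far
less than a full period. Let $C$ be the closure in $\mathbb{S}^1$ of
$T$ modulo $2\pi$.

\textbf{Theorem 3.} \textit{If $|C|>0$, then $T$ determines every
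density operator of finite rank. It determines every density operator
if and only if $C=\mathbb{S}^1$.}

No decay of the OAM spectrum is assumed. Let
$\op{X}=\op{\varrho}-\op{\sigma}$ be the difference of two
indistinguishable states. Its diagonal is zero. For $k\neq0$ the
continuous function $X_k$, defined as in Eq.~(\ref{eq:data}), vanishes
on $kC$. If $C=\mathbb{S}^1$, this gives $\op{X}=0$. Otherwise, take a
nonzero smooth function $\sum_nx_ne^{-in\theta}$ that vanishes on $C$.
The two positive operators
\begin{equation}
  \begin{split}
  \sum_n\Bigl\{&|x_n|\bigl(|n\rangle\langle n|+|n+1\rangle\langle n+1|\bigr)\\
  &\pm\bigl(x_n|n+1\rangle\langle n|+x_n^\ast|n\rangle\langle n+1|\bigr)\Bigr\}
  \end{split}
\end{equation}
give indistinguishable states after normalization. This proves the
second assertion, the elementary analog of Ref.~\cite{Kiukas:2013}.

Now let $|C|>0$. Put $\delta_0=0$ and $\delta_k=1-|kC|$ for $k\neq0$.
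Multiplication by $k$ stretches an arc of length $2\pi/|k|$ over the
whole circle. Centering this arc at a Lebesgue density point of $C$
shows that $\delta_k\to0$ as $|k|\to\infty$. Since $X_k$ vanishes
outside a set of measure $\delta_k$, the Cauchy-Schwarz inequality and
Parseval's identity give
\begin{equation}
  \label{eq:spread}
  |X_{n+k,n}|^2\le\delta_k\sum_{\ell}|X_{\ell+k,\ell}|^2 \, .
\end{equation}

Suppose that $\op{\varrho}$ has finite rank and $\op{X}\neq0$. We use
positivity through Schur complements, as is done in finite dimension
in Ref.~\cite{Baldwin:2016}. The number of positive eigenvalues of a
Hermitian matrix is that of an invertible principal block plus that of
its Schur complement~\cite{Haynsworth:1968}. As
$\op{X}\le\op{\varrho}$, this number is at most the rank of
$\op{\varrho}$ for every finite principal submatrix of $\op{X}$. Take
a submatrix for which it is largest; the maximum is positive because
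$\op{X}\neq0$ has zero diagonal. Inside it, take an invertible
principal block $A$ of the same rank, with index set $F$. Its Schur
complement in that submatrix is zero, so $A$ also attains the maximum.
The Schur complement of $A$ in any larger submatrix then has no
positive eigenvalue. In terms of the columns $b_m=(X_{nm})_{n\in F}$,
this says that
\begin{equation}
  Z_{mm'}=b_m^\dagger A^{-1}b_{m'}-X_{mm'}
\end{equation}
is positive semidefinite; its rows and columns in $F$ are zero.

Put $y_m=\|b_m\|^2$ and $\kappa=\|A^{-1}\|$. The sum $y=\sum_my_m$ is
positive, and it is finite because $\op{X}$ is Hilbert-Schmidt. From
$X_{mm}=0$ we get $Z_{mm}\le\kappa y_m$, and hence
$|X_{mm'}|^2\le4\kappa^2y_my_{m'}$. Inserting this in
Eq.~(\ref{eq:spread}) yields
\begin{equation}
  \label{eq:conv}
  y_m\le4\kappa^2\sum_{n\in F}\delta_{m-n}\sum_\ell y_{\ell+m-n}\,y_\ell \, .
\end{equation}

This inequality forces exponential decay, by a truncated-weight
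argument familiar from soliton theory~\cite{Erdogan:2011}. Choose
$M\ge1$ such that $F\subset[-M,M]$ and
$4\kappa^2(\#F)\,\delta_{m-n}\le1/(32y)$ for all $|m|>M$ and $n\in F$.
For $R>0$ and $0\le\lambda\le(\ln2)/M$, let
\begin{equation}
  \mu_m=e^{\lambda\min(|m|,R)} \, , \qquad y(\lambda)=\sum_m\mu_my_m \, .
\end{equation}
For $n\in F$ we have $\mu_m\le2\mu_{\ell+m-n}\,\mu_\ell$. Using
$\mu_m\le2$ when $|m|\le M$ and Eq.~(\ref{eq:conv}) when $|m|>M$, we
find
\begin{equation}
  y(\lambda)\le2y+\frac{y(\lambda)^2}{16y} \, .
\end{equation}
The value $y(\lambda)=3y$ violates this bound. Since $y(\lambda)$ is
continuous and $y(0)=y$, it stays below $3y$ for every $R$. Letting
$R\to\infty$ shows that $y_m$ decays exponentially. The same is then
true of the Fourier coefficients of each $X_k$, which is thus real
analytic. For $k\neq0$ it vanishes on the infinite set $kC$, and hence
everywhere. This contradicts $\op{X}\neq0$ and proves Theorem 3.

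As an illustration, take the normalizable examples of
Ref.~\cite{Rigas:2008}. For a superposition of $|\ell_0\rangle$ and
$|-\ell_0\rangle$, the first step of our recursion already fixes the
state, so the spectrum and one tomogram suffice. Coherent states on
the cylinder occupy all charges. By Theorem 3, they and all their
finite mixtures are determined by an arbitrarily short stretch of free
evolution, or by a countable dense set of times in it.

We close with the practical scope of these results. They call for no
measurements beyond those of Ref.~\cite{Rigas:2008}, and a short
window is useful when decoherence sets in before the first revival.
They are, however, statements about exact data, and we have derived no
error bounds. In Eq.~(\ref{eq:rec}), for instance, noise is amplified
when $sk(t_1-t_2)$ is close to a multiple of $2\pi$. The proof of
Theorem 1 also gives no control of $\langle\op{L}^2\rangle$. It leaves
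open whether finitely many incommensurate times can distinguish all
pure states of finite energy.

In summary, no finite number of angular distributions, even together
with the OAM spectrum, identifies every pure vortex state. Two
incommensurate times identify all finite superpositions and a residual
set of pure states. Any set of times whose closure has positive
measure identifies all states of finite rank, and times dense in the
whole period are needed only for states of infinite rank.

\end{document}
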